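\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Cl}{Cl}
\def\an{\mathrm{an}}
\def\N{\mathrm{N}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fp{\mathfrak{p}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\sR{\mathscr{R}}

\begin{document}
\title{A Short Proof of the Cohomological Formula\\ for the Gross Regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dasgupta and Spie\ss{} expressed the $r$th derivative at $s=0$ of the $p$-adic $L$-function of a totally odd character as a ratio of cap products with the Eisenstein cocycle, where $r$ is the number of split primes above $p$. We give a short proof of their theorem. After twisting the group action by a character, the addition of one explicit coboundary at each split prime makes the integral defining the $L$-function visibly divisible by $s^r$. We also give a direct proof, in every degree, of their result on the diagonal entries of the Gross regulator matrix.
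\end{abstract}

\tableofcontents

\section{Introduction}

Fix a totally real field $F$ of degree $n$, a totally odd character $\chi$ of $F$ of finite order, and a prime number $p$. We regard $\overline{\Q}$ as a subfield of both $\C$ and $\C_p$. Let $S$ consist of the primes of $F$ that divide $p$ or the conductor $\ff$ of $\chi$. Among the primes above $p$, write
\[ R=\{\fp_1,\dots,\fp_r\}=\{\fp:\chi(\fp)=1\},\qquad R_1=\{\fp:\chi(\fp)\ne0,1\}. \]
A subscript on a complex $L$-function indicates the Euler factors that are removed. By \cite{cn, dr} there is a function $L_p(\chi\omega,s)$, analytic near $0\in\Z_p$, with $L_p(\chi\omega,-k)=L_S(\chi\omega^{-k},-k)$ for integers $k\ge0$. Here $\omega$ is the Teichm\"uller character. In particular,
\begin{equation}\label{e:interp}
L_p(\chi\omega,-k)=L_S(\chi,-k)\qquad\text{if } 2(p-1)\mid k .
\end{equation}

For $\fp\mid p$ we have homomorphisms
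\[ o_\fp=\ord_\fp\colon F_\fp^*\to\Z,\qquad \ell_\fp=\log_p\circ\,\N_{F_\fp/\Q_p}\colon F_\fp^*\to 2p\Z_p, \]
where $\log_p p=0$. For $\fp\in R$, let $u_{\fp,\chi}$ span the $\chi^{-1}$-eigenspace of the $\fp$-units of the field cut out by $\chi$. After choosing a place of this field above each prime of $R$, we can form the Gross regulator \cite{gross}
\[ \sR_p(\chi)=\det\bigl(-\ell_{\fp'}(u_{\fp,\chi})/o_\fp(u_{\fp,\chi})\bigr)_{\fp,\fp'\in R}. \]
Dasgupta and Spie\ss{} \cite{ds2} conjectured that the principal minor of this matrix indexed by $J\subset R$ equals
\begin{equation}\label{e:ran}
\sR_p(\chi)_{J,\an}=(-1)^{\#J}\,\frac{c_{\ell,J}\cap(\kappa_{\chi,\lambda}\cap\vartheta)}{c_o\cap(\kappa_{\chi,\lambda}\cap\vartheta)} .
\end{equation}
The Eisenstein cocycle $\kappa_{\chi,\lambda}$ is recalled in \S\ref{s:eis} and the other classes in \S\ref{s:reg}. Our purpose is to give a simple proof of their main theorem \cite[Theorem 4.1]{ds2}.

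\begin{theorem}[Dasgupta--Spie\ss]\label{t:main}
The denominator of $(\ref{e:ran})$ is non-zero, $L_p(\chi\omega,s)$ vanishes to order at least $r$ at $s=0$, and
\[ \sR_p(\chi)_{R,\an}=\frac{L_p^{(r)}(\chi\omega,0)}{r!\,L(\chi,0)\prod_{\fp\in R_1}(1-\chi(\fp))}. \]
\end{theorem}

Dasgupta, Kakde and Ventullo \cite{dkv} proved that the right side equals $\sR_p(\chi)$. Exactly as in \cite{ds2}, the conjecture for $J=R$ follows. Their theorem plays no role in the proof of Theorem~\ref{t:main}.

The method behind Theorem~\ref{t:main} goes back to Spie\ss{} \cite{sp1}, whose combinatorial calculation was applied to the order of vanishing in \cite{cd, sp2}. Hirose \cite{hi} obtained the vanishing by means of double complexes. The simplest earlier proof of the formula that we know is the one in \cite{ds2}. It uses Shapiro's lemma to build a homology class over the Iwasawa algebra, links this class to $L_p$ by \cite[Proposition 5.6]{ds1}, and extracts its leading term by \cite[Proposition 3.6]{ds1}. The last result, which replaces Spie\ss's combinatorics, rests on push-out extensions of function spaces and their connecting maps in adelic homology.

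We replace these steps by one identity. For a character $\psi$ of $F_\fp^*$, consider the function
\begin{equation}\label{e:idea}
\psi\cdot(1_{a\cO_\fp}-1_{b\cO_\fp})+\bigl(\psi(b)1_{b\cO_\fp}-\psi(a)1_{a\cO_\fp}\bigr),\qquad a,b\in F_\fp^*.
\end{equation}
For $\psi=\exp(k\ell_\fp)$, the first term is the local factor in the integral that computes $L_S(\chi,-k)$. The second is a coboundary for the action twisted by $\psi$, and the twists cancel globally by the product formula. The sum is linear in $\psi$ and vanishes for $\psi=1$. It is therefore divisible by $k$, and the quotient tends to the cocycle attached to $\ell_\fp$. No Iwasawa algebra, adelic homology or extension of modules is needed.

The local cocycles are due to Spie\ss{} \cite{sp1}. The plan of exchanging one local class for another at each prime of $R$ is that of \cite[\S3]{ds1}, which is the work closest to ours. Viewing a logarithmic class as the derivative of a family of characters is also familiar; see for instance \cite{gr}. Our contribution is to use (\ref{e:idea}) to make the exchange exactly, before taking any leading term. Apart from the existence of $L_p$, the proof of Theorem~\ref{t:main} quotes only the standard facts on Shintani cones stated in \S\ref{s:eis}. It uses no result of \cite{ds1, ds2, sp1}.

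The same description of the cap products handles the diagonal entries.

\begin{theorem}\label{t:diag}
Let $\fp\in R$, and let $\cU_{\fp,\chi}$ be given by Dasgupta's formula \cite{das}, formed with the signed Shintani domain of \S\ref{ss:diag}. Then
\[ \sR_p(\chi)_{\{\fp\},\an}=-\ell_\fp(\cU_{\fp,\chi})/o_\fp(\cU_{\fp,\chi}). \]
\end{theorem}

For $n=2$ this is \cite[Theorem 4.4]{ds2}, with the same domain. The comparison with Dasgupta's formula was extended to cubic fields by Honnor \cite{ho}, and to all $n$, in a finer form, by Dasgupta, Honnor and Spie\ss{} \cite{dhs}. The latter proof passes to a limit over growing conductors. Ours is a direct calculation, and it is not needed for Theorem~\ref{t:main}.

\section{The Eisenstein Cocycle}\label{s:eis}

As in \cite{ds2}, fix a prime $\lambda$ of $F$ whose norm is a prime number $q\ge n+2$ lying below no prime of $S$. Inside the group $F_+^*$ of totally positive elements, let
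\[ E\subset G\subset\Gamma \]
be the subgroups of units, of $R$-units, and of elements that are units at every prime above $q$. Thus $G$ is free abelian of rank $m=n+r-1$.

Groups act on functions by $(\gamma f)(x)=f(\gamma^{-1}x)$, and similarly on measures. Chains and cochains are homogeneous. For $a_1,\dots,a_j\in\Gamma$ put
\[ [a_1,\dots,a_j]=\sum_{\sigma\in S_j}\sgn(\sigma)\,(1,\ a_{\sigma(1)},\ a_{\sigma(1)}a_{\sigma(2)},\ \dots,\ a_{\sigma(1)}\cdots a_{\sigma(j)}). \]
This is the usual triangulation of a cube, and its boundary is
\begin{equation}\label{e:bdry}
\partial[a_1,\dots,a_j]=\sum_{i=1}^j(-1)^{i-1}(a_i-1)[a_1,\dots,\widehat{a_i},\dots,a_j].
\end{equation}
If the $a_i$ form a basis of a subgroup $A$, then $[a_1,\dots,a_j]$ represents a generator of $H_j(A,\Z)$.

Embed $F$ in $\R^n$. For linearly independent $x_1,\dots,x_j\in F_+^*$, let $C(x_1,\dots,x_j)=\sum\R_{>0}x_i$. A {\em cone function} is a finite $\Z$-linear combination of indicator functions of such cones. It is {\em good} if the generators can be taken in $\Gamma$. With $Q=(1,0,\dots,0)$ and $x_1,\dots,x_n\in\Gamma$, define a good cone function by
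\[ \Sh(x_1,\dots,x_n)(y)=\sgn\det(x_1,\dots,x_n)\lim_{h\to0^+}1_{C(x_1,\dots,x_n)}(y+hQ). \]
This is read as $0$ when the $x_i$ are dependent.

\begin{theorem}\label{t:cones}
\begin{enumerate}
\item[(a)] $\Sh$ is an $(n-1)$-cocycle on $\Gamma$: it is equivariant and $\Sh\circ\,\partial=0$.
\item[(b)] Every subgroup $V\subset E$ of finite index has a basis $\epsilon_1,\dots,\epsilon_{n-1}$ for which $\cD=\Sh[\epsilon_1,\dots,\epsilon_{n-1}]$ is a signed Shintani domain, meaning that $\sum_{\epsilon\in V}\epsilon\cD=1$ on $\R_{>0}^n$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 1.1]{cdg}. Part (b) holds for every suitably oriented basis. It is due to Diaz y Diaz and Friedman \cite[Theorem 1]{df}, extending work of Colmez \cite{co}; see also \cite[Theorem 1.5]{cdg}.

We next attach measures to good cone functions. Put
\[ F_R=\prod_{\fp\in R}F_\fp,\qquad Y=\prod_{\fp\mid p,\ \fp\notin R}\cO_\fp^*,\qquad X=F_R\times Y\subset F\otimes\Q_p, \]
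and let $\N\colon X\to\Q_p$ be the norm. For a fractional ideal $\fa$, let $w(\fa)=1-q$ if $\ord_\lambda\fa>0$, and let $w(\fa)=1$ otherwise. Given an ideal $\fb$ prime to $S$ and $q$, a cone function $D$ and a compact open set $U\subset X$, define
\[ L_\fb(D,U,s)=\sum_\xi D(\xi)\,\chi(\xi\fb)\,w(\xi\fb)\,\N\xi^{-s},\qquad \mathrm{Re}(s)>1. \]
The sum is over those $\xi\in F_+^*\cap U$ for which $\xi\fb$ is integral away from $R$ and prime to $S-R$. The following result is due to Cassou-Nogu\`es \cite{cn}. We include its derivation from Shintani's formula because normalizations vary.

\begin{prop}\label{p:meas}
If $D$ is good, then $L_\fb(D,U,s)$ extends to an entire function. The rule $\mu_\fb(D)(U)=L_\fb(D,U,0)$ defines a $\C_p$-valued measure on $X$ that is bounded by $1$, and
\[ L_\fb(D,U,-k)=\int_U\N x^k\,d\mu_\fb(D)\qquad(k\in\Z_{\ge0}). \]
\end{prop}

\begin{proof}
We may take $D=1_{C(x_1,\dots,x_j)}$ with $x_i\in\Gamma$. For $M$ large, all $\xi$ in the sum lie in $\Lambda=\fb^{-1}(\fp_1\cdots\fp_r)^{-M}$. On $\Lambda$ we have $w(\xi\fb)=-\sum_\eta\eta(\xi)$, where $\eta$ runs over the non-trivial characters of $\Lambda/\lambda\Lambda\cong\Z/q\Z$. Multiply the $x_i$ by a sufficiently divisible positive integer prime to $q$. Then $x_i\in\Lambda-\lambda\Lambda$, and translation by $x_i$ preserves both $\chi(\xi\fb)$ and the congruence conditions on $\xi$. So $L_\fb(D,U,s)$ is a finite sum of roots of unity times series
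\[ \sum_{a\in\Z_{\ge0}^j}\zeta_1^{a_1}\cdots\zeta_j^{a_j}\,\N(\xi_0+a_1x_1+\dots+a_jx_j)^{-s}, \]
in which each $\zeta_i=\eta(x_i)$ has order $q$ and all the points $\xi_0+\sum a_ix_i$ lie in $U$.

By Shintani's formula (\cite[Proposition 1]{sh}, \cite{cn}), such a series is entire. Its value at $-k$ is the value at $T=\zeta$ of the rational function $\sum_aP(a)T^a$, where $P(a)=\N(\xi_0+\sum a_ix_i)^k$. For any polynomial $P$, expansion in binomial coefficients writes this value in terms of finite differences as
\[ \sum_\alpha(\Delta^\alpha P)(0)\prod_i\frac{\zeta_i^{\alpha_i}}{(1-\zeta_i)^{\alpha_i+1}} . \]
Each $1-\zeta_i$ is a $p$-adic unit, so this has absolute value at most $\sup_a|P(a)|_p$. Hence $|L_\fb(D,U,0)|_p\le1$ and, for every $c\in\Q_p$,
\[ |L_\fb(D,U,-k)-c\,L_\fb(D,U,0)|_p\le\sup_{x\in U}|\N x^k-c|_p . \]
Subdividing $U$ gives the integral formula.
\end{proof}

Since $\chi(\fp)=1$ for $\fp\in R$, we have $\mu_\fb(\gamma D)=\gamma\mu_\fb(D)$ for $\gamma\in G$. Thus $\mu_\fb\circ\Sh$ is an $(n-1)$-cocycle on $G$ with values in $\Meas(X,\C_p)$. From now on $\fb$ runs through fixed representatives, prime to $S$ and $q$, of the narrow class group of $F$ modulo the classes of $\fp_1,\dots,\fp_r$. The Eisenstein cocycle
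\[ \kappa_{\chi,\lambda}\in H^{n-1}(G,\Meas(F_R,\C_p)) \]
is the class of $\sum_\fb\mu_\fb\circ\Sh$, pushed forward along $X\to F_R$.

\begin{remark}
We have corrected two misprints in the arXiv version of \cite{ds2}. Our smoothing weight $w$ is the one used in \S\S3.2--3.3 there, which produces the factor $1-\chi(\lambda)q$ in its Proposition 3.4; the formula for $L_\lambda$ displayed in its \S2 differs from this. Also, the Euler factors in Theorem~\ref{t:main} are indexed by $R_1$, as in its Theorem 4.1, and not by the ramified primes, as in its introduction.
\end{remark}

\section{The Analytic Regulator}\label{s:reg}

\subsection{Definition}

Let $\fp\in R$ and let $h\colon F_\fp^*\to\C_p$ be any continuous function. For $a,b\in F_\fp^*$ put
\begin{equation}\label{e:z}
d_\fp(a,b)=1_{a\cO_\fp}-1_{b\cO_\fp},\qquad
z_h(a,b)=h\cdot d_\fp(a,b)+h(b)1_{b\cO_\fp}-h(a)1_{a\cO_\fp}.
\end{equation}
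The function $d_\fp(a,b)$ vanishes near $0$, so $z_h(a,b)$ lies in the space $C_c(F_\fp)$ of compactly supported continuous $\C_p$-valued functions. Note that {\em $z_h$ is linear in $h$ and vanishes when $h$ is constant}.

Now let $g$ be a continuous homomorphism. Then $\gamma g-g$ is constant, so $\gamma z_g(a,b)=z_{\gamma g}(\gamma a,\gamma b)=z_g(\gamma a,\gamma b)$, and $z_g$ is a $1$-cocycle. Its inhomogeneous form $a\mapsto z_g(1,a)$ is the cocycle that defines the class $c_g\in H^1(F_\fp^*,C_c(F_\fp))$ in \cite{ds2}.

Write $o_i,\ell_i,d_i$ for $o_{\fp_i},\ell_{\fp_i},d_{\fp_i}$. In (\ref{e:ran}), the class $c_{\ell,J}$ is $c_{g_1}\cup\dots\cup c_{g_r}$, where $g_i=\ell_i$ for $\fp_i\in J$ and $g_i=o_i$ otherwise. Further, $c_o=c_{\ell,\emptyset}$, and $\vartheta$ is a generator of $H_m(G,\Z)$. We take $\vartheta=[u_1,\dots,u_m]$ for a basis of $G$ to be chosen below.

To write out these products, denote points of $X$ by $(x_1,\dots,x_r,x')$. Given maps $y_i\colon G^2\to C_c(F_{\fp_i})$ and a continuous function $\phi$ on $Y$, let $\langle y_1,\dots,y_r;\phi\rangle_\fb$ be the value on $[u_1,\dots,u_m]$ of the map
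\[ (a_0,\dots,a_m)\longmapsto\int_X\phi(x')\prod_{i=1}^ry_i(a_{i-1},a_i)(x_i)\ d\mu_\fb\bigl(\Sh(a_r,\dots,a_m)\bigr). \]
Put
\[ I(g_1,\dots,g_r)=\sum_\fb\langle z_{g_1},\dots,z_{g_r};1\rangle_\fb . \]
By the cochain formula for cup products, this equals $(c_{g_1}\cup\dots\cup c_{g_r})\cap(\kappa_{\chi,\lambda}\cap\vartheta)$ up to a sign that depends only on $n$ and $r$. The sign cancels in (\ref{e:ran}), so for the $g_i$ attached to $J$ we have
\begin{equation}\label{e:ratio}
\sR_p(\chi)_{J,\an}=(-1)^{\#J}\,I(g_1,\dots,g_r)/I(o_1,\dots,o_r).
\end{equation}

\subsection{Well-formedness of the definition}

The image of $(o_1,\dots,o_r)\colon G\to\Z^r$ has finite index, and the kernel is $E$. We may therefore choose the basis of $G$ so that $u_{r+1},\dots,u_m$ is a basis of $E$ as in Theorem~\ref{t:cones}(b), and
\[ e_i:=o_i(u_i)>0,\qquad o_i(u_j)=0\quad(j>i). \]
Put $v_i=u_1\cdots u_i$ and $\cD=v_r\Sh[u_{r+1},\dots,u_m]$. Then $\cD$ is a signed Shintani domain for $E$.

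\begin{prop}\label{p:collapse}
Let $t\le r$. Suppose that for each $i\le t$ we have $y_i(a,b)=0$ whenever $o_i(a)=o_i(b)$. Then only the permutations fixing $1,\dots,t$ contribute to $\langle y_1,\dots,y_r;\phi\rangle_\fb$. In particular, if $t=r$ then
\begin{equation}\label{e:collapse}
\langle y_1,\dots,y_r;\phi\rangle_\fb=\int_X\phi(x')\prod_{i=1}^ry_i(v_{i-1},v_i)(x_i)\ d\mu_\fb(\cD).
\end{equation}
\end{prop}

\begin{proof}
If $\sigma$ contributes and $i\le t$, then $o_i(u_{\sigma(i)})\ne0$, so $\sigma(i)\le i$. Hence $\sigma(i)=i$ for all $i\le t$. When $t=r$, the sum of the cone functions over these permutations is $\cD$.
\end{proof}

A {\em box} is a set of ideals $\fc=\prod\fp_i^{j_i}$ in which each $j_i$ runs through $e_i$ consecutive integers. Since the matrix $(o_i(u_j))$ is triangular, a box is a set of representatives for the group generated by $R$ modulo the ideals $(\gamma)$ with $\gamma\in G$. So the ideals $\fb\fc^{-1}$ represent the narrow class group of $F$. In other words, every fractional ideal is uniquely of the form $\xi\fb\fc^{-1}$ with $\xi\in F_+^*/E$.

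Let $X_\fc\subset X$ be defined by $o_i(x_i)\ge j_i$ for all $i$, and let $X_\fc^*$ be defined by $o_i(x_i)=j_i$ for all $i$. Sum $\chi(\fa)w(\fa)\N\fa^{-s}$ over the integral ideals $\fa=\xi\fb\fc^{-1}$ prime to $S-R$, and then over those prime to $S$. As $\sum_{\epsilon\in E}\epsilon\cD=1$, we obtain for any box
\begin{align}
\sum_{\fb,\fc}\N(\fb\fc^{-1})^{-s}L_\fb(\cD,X_\fc,s)&=(1-\chi(\lambda)q^{1-s})L_{S-R}(\chi,s),\label{e:unf1}\\
\sum_{\fb,\fc}\N(\fb\fc^{-1})^{-s}L_\fb(\cD,X_\fc^*,s)&=(1-\chi(\lambda)q^{1-s})L_S(\chi,s).\label{e:unf2}
\end{align}

\begin{prop}\label{p:denom}
We have
\[ I(o_1,\dots,o_r)=(1-\chi(\lambda)q)\,L(\chi,0)\prod_{\fp\in R_1}(1-\chi(\fp))\ne0. \]
\end{prop}

\begin{proof}
For $o_i(a)\le o_i(b)$, formula (\ref{e:z}) gives
\begin{equation}\label{e:zo}
z_{o_i}(a,b)=\sum_{o_i(a)<j\le o_i(b)}1_{\fp_i^j\cO_{\fp_i}}.
\end{equation}
Thus (\ref{e:collapse}) applies, and its integrand is the sum of the functions $1_{X_\fc}$ over a box. Now put $s=0$ in (\ref{e:unf1}). The result is non-zero because $q>1$ and $L(\chi,0)\neq 0$ for totally odd $\chi$.
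\end{proof}

\section{Proofs of the Theorems}

\subsection{The full Gross regulator}

Before proving Theorem~\ref{t:main}, we make precise the use of (\ref{e:idea}).

\begin{prop}\label{p:twist}
Let $\psi_i\colon F_{\fp_i}^*\to\C_p^*$ and $\phi\colon Y\to\C_p^*$ be continuous characters whose product is trivial on $G$. Then
\[ \langle\psi_1d_1,\dots,\psi_rd_r;\phi\rangle_\fb=\langle z_{\psi_1},\dots,z_{\psi_r};\phi\rangle_\fb . \]
\end{prop}

\begin{proof}
Let $M_i$ be $C_c(F_{\fp_i})$ with the twisted $G$-action $(\gamma*f)(x)=\psi_i(\gamma)f(\gamma^{-1}x)$. We have $\gamma*(\psi_id_i(a,b))=\psi_id_i(\gamma a,\gamma b)$, so $\psi_id_i$ is a $1$-cocycle with values in $M_i$. By (\ref{e:z}),
\[ z_{\psi_i}(a,b)-\psi_id_i(a,b)=b*1_{\cO_{\fp_i}}-a*1_{\cO_{\fp_i}} . \]
Hence $z_{\psi_i}$ and $\psi_id_i$ define the same class in $H^1(G,M_i)$.

Consider the pairing
\[ M_1\otimes\dots\otimes M_r\otimes\Meas(X,\C_p)\to\C_p,\qquad f_1\otimes\dots\otimes f_r\otimes\mu\mapsto\int_X\phi(x')\prod_if_i(x_i)\,d\mu. \]
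Acting by $\gamma\in G$ multiplies the integral by $\phi(\gamma)\prod_i\psi_i(\gamma)=1$, so the pairing is $G$-invariant. Both sides of the asserted formula are therefore the value on $\vartheta$ of the same class in $H^m(G,\C_p)$, namely the cup product of these $r$ classes with the class of $\mu_\fb\circ\Sh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k$ be a positive multiple of $2(p-1)$, so that $u^k=\exp(k\log_pu)$ for all $u\in\Z_p^*$. Put
\[ \psi_i=\exp(k\ell_i),\qquad\phi=\prod_{\fp\mid p,\ \fp\notin R}\exp(k\ell_\fp). \]
The product of these characters is $x\mapsto\exp(k\log_p\N x)$. It is trivial on $G$, because the norm of an element of $G$ is a power of $p$. On $X_\fc^*$ it equals $(\N x/\N\fc)^k$, because there $\N x/\N\fc\in\Z_p^*$.

The function $\prod_id_i(v_{i-1},v_i)(x_i)$ is the sum of the functions $1_{X_\fc^*}$ over a box. We apply, in order, equation (\ref{e:unf2}) with Proposition~\ref{p:meas}, equation (\ref{e:collapse}), and Proposition~\ref{p:twist}:
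\begin{align*}
(1-\chi(\lambda)q^{1+k})L_S(\chi,-k)
&=\sum_{\fb,\fc}\N\fb^k\int_{X_\fc^*}(\N x/\N\fc)^k\,d\mu_\fb(\cD)\\
&=\sum_\fb\N\fb^k\,\langle\psi_1d_1,\dots,\psi_rd_r;\phi\rangle_\fb\\
&=\sum_\fb\N\fb^k\,\langle z_{\psi_1},\dots,z_{\psi_r};\phi\rangle_\fb\\
&=k^r\sum_\fb\N\fb^k\,\langle z_{(\psi_1-1)/k},\dots,z_{(\psi_r-1)/k};\phi\rangle_\fb .
\end{align*}
The last step holds because $z_h$ is linear in $h$ and vanishes on constants.

Now let $k\to0$ in $\Z_p$. Then $\N\fb^k\to1$, while $\phi\to1$ and $(\psi_i-1)/k\to\ell_i$ uniformly. Each bracket is a finite sum of integrals over fixed compact sets against fixed bounded measures, so we may pass to the limit. With (\ref{e:interp}) we get
\[ (1-\chi(\lambda)q)\lim_{k\to0}k^{-r}L_p(\chi\omega,-k)=I(\ell_1,\dots,\ell_r). \]
As $L_p$ is analytic near $0$ and this limit is finite, $L_p$ vanishes to order at least $r$ at $0$, and
\[ I(\ell_1,\dots,\ell_r)=(-1)^r(1-\chi(\lambda)q)\,L_p^{(r)}(\chi\omega,0)/r!. \]
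The theorem follows from (\ref{e:ratio}) and Proposition~\ref{p:denom}.
\end{proof}

\subsection{The diagonal entries}\label{ss:diag}

Let $J=\{\fp\}$. Reordering $R$ changes the numerator and denominator of (\ref{e:ran}) by the same sign, so we assume $\fp=\fp_r$. Throughout, $g$ is $\ell_\fp$ or $o_\fp$.

We first recall Dasgupta's formula, in the form given in \cite[\S4.2]{ds2}. Let $\Cl_\ff$ be the narrow ray class group modulo $\ff$. Let $G_\fp=\langle u_r,\dots,u_m\rangle$ be the group of totally positive $\fp$-units. Write $E(\ff)\subset E$ and $G_\fp(\ff)\subset G_\fp$ for the subgroups of elements congruent to $1$ modulo $\ff$. Then $G_\fp(\ff)=\pi^{\Z}\times E(\ff)$ with $o_\fp(\pi)>0$. Let $\cD_\ff=\Sh[\epsilon_1,\dots,\epsilon_{n-1}]$ be a signed Shintani domain for $E(\ff)$ as in Theorem~\ref{t:cones}(b).

Let $\fa$ be a fractional ideal prime to $q$ and to $S-R$. For a cone function $D$ and a compact open set $U\subset F_\fp$, let $\nu_\fa(D)(U)$ be the value at $s=0$ of
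\[ \sum_\xi D(\xi)\,w(\xi\fa)\,\N\xi^{-s}. \]
Here $\xi\in F_+^*\cap U$ is congruent to $1$ modulo $\ff$, and $\xi\fa$ is integral away from $\fp$ and prime to $S-R$. By \cite{sh} this series continues to a function that is regular at $0$, with a rational value there. For good $D$, the proof of Proposition~\ref{p:meas} shows that $\nu_\fa(D)$ is a measure. We also use two standard facts (\cite{sh}, \cite[Lemma 3.14]{das}): a product of cone functions is a cone function, and $\epsilon D\cdot D'=0$ for all but finitely many $\epsilon\in E$.

The element $\cU(\fa)\in F_\fp^*\otimes\Q$ of \cite{das} is the product of a unit, a power of $\pi$ and a multiplicative integral. We need only its image under $g$, which is
\begin{equation}\label{e:das}
\begin{split}
g(\cU(\fa))={}&\sum_{\epsilon\in E(\ff)}g(\epsilon)\,\nu_\fa(\epsilon\cD_\ff\cdot\pi^{-1}\cD_\ff)(\cO_\fp)\\
&+g(\pi)\,\nu_\fa(\cD_\ff)(\cO_\fp)+\int_{\cO_\fp-\pi\cO_\fp}g\,d\nu_\fa(\cD_\ff).
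\end{split}
\end{equation}
Finally, $\cU_{\fp,\chi}=\sum_{[\fa]\in\Cl_\ff}\cU(\fa)\otimes\chi(\fa)/(1-\chi(\lambda)q)$.

To compare this with (\ref{e:ran}), put $\vartheta'=[\pi^{-1},\epsilon_1,\dots,\epsilon_{n-1}]$ and
\[ \Phi_\fa(a_0,\dots,a_n)=\int_{F_\fp}z_g(a_0,a_1)\,d\nu_\fa\bigl(\Sh(a_1,\dots,a_n)\bigr),\qquad a_i\in\Gamma. \]
This function is $G_\fp(\ff)$-invariant and vanishes on boundaries.

\begin{prop}\label{p:das}
We have $\Phi_\fa(\vartheta')=-g(\cU(\fa))$.
\end{prop}

\begin{proof}
Write $\vartheta'=[a_1,\dots,a_n]$ and $D_i=(-1)^{i-1}\Sh[a_1,\dots,\widehat{a_i},\dots,a_n]$. Thus $a_1=\pi^{-1}$ and $D_1=\cD_\ff$. For a cone function $D$ put
\[ \tau(D)=\nu_\fa(D)(\cO_\fp),\qquad\rho(D)=\sum_{\epsilon\in E(\ff)}g(\epsilon)\,\tau(\epsilon\cD_\ff\cdot D). \]
Sort the permutations in $\vartheta'$ according to $i=\sigma(1)$ and translate by $a_i^{-1}$. With (\ref{e:z}) this gives
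\begin{align*}
\Phi_\fa(\vartheta')&=\sum_i\int_{F_\fp}z_g(a_i^{-1},1)\,d\nu_\fa(D_i)\\
&=-\int_{\cO_\fp-\pi\cO_\fp}g\,d\nu_\fa(\cD_\ff)-g(\pi)\,\tau(\pi^{-1}\cD_\ff)+\sum_{i\ge2}g(a_i)\,\tau(D_i).
\end{align*}
The form $\tau$ is $E(\ff)$-invariant and $\sum_\epsilon\epsilon\cD_\ff=1$. Therefore
\[ \tau(\pi^{-1}\cD_\ff)=\sum_\epsilon\tau(\epsilon\cD_\ff\cdot\pi^{-1}\cD_\ff)=\sum_\epsilon\tau(\cD_\ff\cdot\epsilon^{-1}\pi^{-1}\cD_\ff)=\tau(\cD_\ff). \]
The same two facts give $\rho(\epsilon D)=\rho(D)+g(\epsilon)\tau(D)$. Also $\rho(\cD_\ff)=0$, since the terms for $\epsilon$ and $\epsilon^{-1}$ cancel. By (\ref{e:bdry}) and Theorem~\ref{t:cones}(a) we have $\sum_i(a_i-1)D_i=0$. Applying $\rho$ to this relation yields
\[ \sum_{i\ge2}g(a_i)\,\tau(D_i)=-\rho(\pi^{-1}\cD_\ff). \]
The three terms of $\Phi_\fa(\vartheta')$ are thus the negatives of the three terms of (\ref{e:das}).
\end{proof}

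\begin{proof}[Proof of Theorem~\ref{t:diag}]
By (\ref{e:ratio}) and Propositions~\ref{p:denom} and~\ref{p:das}, it is enough to find $C\in\Q^*$, independent of $g$, such that
\begin{equation}\label{e:goal}
I(o_1,\dots,o_{r-1},g)=C\sum_{[\fa]\in\Cl_\ff}\chi(\fa)\,\Phi_\fa(\vartheta').
\end{equation}
For any subgroup $A\subset\Gamma$, the complex $\Z[\Gamma^{\bullet+1}]$ is a free resolution of $\Z$ over $A$. Translation by an element of $\Gamma$ is an endomorphism of this resolution, and hence is homotopic to the identity. So the value of an $A$-invariant cocycle on a cycle for $A$ depends only on the homology class of the cycle, and does not change when the cycle is translated.

We have $\Phi_{\fa\fp}=\Phi_\fa$, and $\Phi_{t\fa}(x)=\Phi_\fa(tx)$ for $t\in\Gamma$ prime to $S-R$ and congruent to $1$ modulo $\ff$. It follows that $\Phi_\fa(\vartheta')$ depends only on the class of $\fa$ in $\Cl_\ff/\langle\fp\rangle$.

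Apply Proposition~\ref{p:collapse} and (\ref{e:zo}) to the first $r-1$ primes. The result is
\[ I(o_1,\dots,o_{r-1},g)=\sum_\fa\Psi_\fa\bigl(v_{r-1}[u_r,\dots,u_m]\bigr). \]
Here $\fa=\fb\fc^{-1}$, with $\fc$ in a box formed from $\fp_1,\dots,\fp_{r-1}$, so $\fa$ runs through representatives of the narrow class group modulo $\fp$. The cocycle $\Psi_\fa$ is defined like $\Phi_\fa$, with the weight $\chi(\xi\fa)$ in place of the congruence condition on $\xi$. It is $G_\fp$-invariant. In $H_n(G_\fp,\Z)$ we have $\vartheta'=\pm(G_\fp:G_\fp(\ff))\,[u_r,\dots,u_m]$. Hence the sum above is a fixed non-zero rational multiple of $\sum_\fa\Psi_\fa(\vartheta')$.

Let $t\in\Gamma$ run through representatives of $(\cO_F/\ff)^*$ that are prime to $S$. Sorting the $\xi$ by their classes modulo $\ff$ gives
\[ \Psi_\fa(\vartheta')=\sum_t\chi(t\fa)\,\Phi_{t\fa}(t^{-1}\vartheta')=\sum_t\chi(t\fa)\,\Phi_{t\fa}(\vartheta'). \]
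The ideals $t\fa$ meet every class of $\Cl_\ff/\langle\fp\rangle$ equally often, and so does a set of representatives of $\Cl_\ff$. This proves (\ref{e:goal}).
\end{proof}

\begin{remark}
Theorem~\ref{t:diag} concerns the explicit domain $\cD_\ff$ and the images under $\ell_\fp$ and $o_\fp$. We do not reprove the results of \cite{das} on changing the domain, nor the equality in $F_\fp^*$ established in \cite{dhs}.
\end{remark}

\end{document}
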